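\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\mfC}{\mathfrak{C}}
\newcommand{\mfc}{\mathfrak{c}}
\newcommand{\mfN}{\mathfrak{N}}
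\newcommand{\bN}{\mathbf{N}}
\newcommand{\Ob}{\mathcal{O}b}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\Sch}{\mathbf{Sch}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\sn}{\mathrm{sn}}
\newcommand{\BM}{\mathrm{B.M.}}
\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cell}{Cell}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\MGL}{MGL}
\DeclareMathOperator{\MSL}{MSL}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\setcounter{tocdepth}{1}

\title[Virtual classes without perfect obstruction theories]{Motivic virtual fundamental classes without perfect obstruction theories}
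\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a virtual fundamental class with values in the motivic sphere spectrum from any algebraic family of obstruction spaces of constant expected dimension. The construction applies to equivariant schemes and algebraic spaces, in the genuine theory, and to algebraic stacks. It commutes with arbitrary base change and extends the classes of Levine and Khan.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Deformation theory attaches a tangent space and an obstruction space to each point of a moduli space, and one expects a virtual fundamental class when the difference of their dimensions is constant. The constructions of Li-Tian \cite{LT} and Behrend-Fantechi \cite{BF} ask for more. In \cite{BF}, the obstruction spaces of $f:Z\to B$ must come from a perfect obstruction theory $E\to\LL_f$, with $E$ a perfect complex in two degrees defined on all of $Z$.

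Levine \cite{Levine} lifted the Behrend-Fantechi class to a morphism
\[
f_!\Sigma^{\V(E)}1_Z\to 1_B
\]
in the equivariant motivic stable homotopy category $\SH^G(B)$, for $G$ tame, $B$ affine and $Z$ $G$-quasi-projective. Khan \cite{Khan}, extending D\'eglise-Jin-Khan \cite{DJK}, has such classes for quasi-smooth morphisms and for perfect obstruction theories on Artin stacks, in the Borel-type extension of $\SH$. Khan-Ravi \cite{KR} treat smoothable quasi-smooth morphisms in the genuine theory. All these constructions need the complex $E$, even to name the group containing the class.

Less is needed in two oriented theories. Chang-Li \cite{CL} define a Chow class for a semi-perfect obstruction theory, and Kiem-Savvas \cite{KS} define a virtual structure sheaf for an almost perfect one. Both notions consist of local perfect obstruction theories whose obstruction sheaves glue.

Our purpose is to construct the motivic class from the obstruction spaces alone. For a field-valued point $x$ of $Z$, let $T^{-1}_x$, $T^0_x$, $T^1_x$ be the spaces of infinitesimal automorphisms, deformations and obstructions given by $\LL_f$. Let $\mfc_x\subset T^1_x$ be the set of points of the intrinsic normal cone over $x$. An {\em obstruction sheaf} is a coherent sheaf $\Ob$, with maps $\nu_x:\mfc_x\to\Ob_x$ to its fibers, such that
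\begin{enumerate}
\item[(O1)] the maps $\nu_x$ vary algebraically with $x$;
\item[(O2)] $\nu_x^{-1}(0)=\{0\}$ for each $x$;
\item[(O3)] the {\em expected dimension} $d=\dim T^0_x-\dim T^{-1}_x-\dim\Ob_x$ is locally constant.
\end{enumerate}
Condition (O1) is made precise in Definition~\ref{def:Ob}. The sheaf need not be given in advance. Obstruction spaces that are locally the cohomology of complexes of any length, and that satisfy (O3), are always the fibers of an obstruction sheaf (Proposition~\ref{prop:Spaces}).

Let $G$ be a tame affine group scheme over a noetherian affine scheme $S$, as in \S\ref{sec:Background}. We take an equivariant morphism $f:Z\to B$, with $Z$ and $B$ quasi-separated and of finite type over $S$, in one of three cases:
\begin{enumerate}
\item[(A)] $Z$ and $B$ are $G$-quasi-projective schemes;
\item[(B)] $G$ is nice (an extension of a finite \'etale group of invertible order by a group of multiplicative type), and $Z$ and $B$ are algebraic spaces;
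\item[(C)] $G$ is trivial, and $Z$ and $B$ are algebraic stacks.
\end{enumerate}
We write $\SH$ for the genuine equivariant category in cases (A) and (B), and for the Borel-type extension in case (C).

\begin{theorem}\label{thm:Main}
Let $(\Ob,\nu)$ be an obstruction sheaf for $f$, of expected dimension $d$. There are a canonical invertible object $\Theta\in\SH(Z)$ and a canonical class
\[
[Z,\nu]^\vir\in\mS^\BM(Z/B,\Theta):=\Hom_{\SH(B)}(f_!\Theta,1_B)
\]
with the following properties.\\[3pt]
1. Both commute with arbitrary base change $B'\to B$.\\[2pt]
2. For a perfect obstruction theory $E$, the object $\Theta$ is the Thom object of $E$, and the class is that of Levine or of Khan wherever these are defined. For a semi-perfect obstruction theory on a complex quasi-projective scheme, it lifts the class of Chang-Li.\\[2pt]
3. If $G$ is trivial, it yields a class in $\MGL^\BM_{2d,d}(Z/B)$. If moreover $S=B=\Spec k$, with $k$ perfect of characteristic $\neq2$, and $Z$ is a scheme, it yields a Chow-Witt class in $\widetilde{\CH}_d(Z^\sn,\sK)$, for a canonical line bundle $\sK$ on the seminormalization $Z^\sn$.
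\end{theorem}

The theorem applies, for instance, to the moduli of derived objects in \cite{CL}, to the partial desingularizations of \cite{KLS} and to d-critical loci \cite[\S5]{KS}. In case (B) it removes the embedding hypotheses of \cite{Levine,KR}.

Obstruction sheaves are strictly more general than semi-perfect obstruction theories, and they give new classes already in the Chow groups (Example~\ref{ex:Ribbon}). None of (O1)--(O3) can be dropped (Remark~\ref{rem:Sharp}). In contrast with Siebert's formula \cite{Siebert}, the motivic class is not given by characteristic classes: it can vanish for one choice of $\nu$ and not for another on the same sheaf (Example~\ref{ex:Sphere}).

The proof considers all perfect complexes that model $(\Ob,\nu)$ on fibers, over all schemes mapping to $Z$. These {\em charts} form a higher stack $\sP\to Z$, which need not have a section. The main point, Theorem~\ref{thm:Acyclic}, is that $\sP\to Z$ is acyclic, so that $\SH(Z)\to\SH(\sP)$ is fully faithful. On $\sP$ the intrinsic normal cone maps to a vector bundle stack, and we descend the resulting map of Thom objects to $Z$. This builds on Levine's use of Jouanolou covers to improve a complex; such covers are also used with almost perfect obstruction theories by Kuhn-Liu-Thimm \cite{KLT}. We do not treat the composition of virtual pull-backs or torus localization.

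After the background in \S\ref{sec:Background}, we define the fundamental class of the intrinsic normal cone in \S\ref{sec:Fund}, following Levine and Khan. Acyclic maps are introduced in \S\ref{sec:Acyclic} and obstruction sheaves in \S\ref{sec:Ob}. We prove that $\sP$ is acyclic in \S\ref{sec:Charts} and construct the virtual class in \S\ref{sec:VFC}. Parts 2 and 3 of Theorem~\ref{thm:Main} are proved in \S\ref{sec:Comp}, which also contains the examples.

\section{Background on motivic homotopy theory}\label{sec:Background}

Let $G$ be an affine, flat, finitely presented, linearly reductive group scheme over $S$, and assume that every coherent $G$-sheaf on $S$ is a quotient of a locally free one. Hoyois \cite{Hoyois} constructs $\SH^G$ and its six operations on the category $\Sch^G$ of $G$-quasi-projective $S$-schemes.

We identify a $G$-scheme or $G$-stack with its quotient stack over $BG$. Coherent sheaves, smooth covers and reduced structures refer to this quotient, and a {\em point} is a morphism $x$ to it from the spectrum of a field $k$. Stratifications are finite, with reduced strata. An {\em affine object} is an affine $G$-scheme of finite type over $S$. On an affine object, quasi-coherent sheaves have no higher cohomology and every coherent sheaf is a quotient of a vector bundle. Every object of $\Sch^G$ has a {\em Jouanolou cover}, a torsor under a vector bundle whose total space is affine. See \cite[\S2]{Hoyois} for these facts.

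We identify a vector bundle with its sheaf of sections. Complexes are graded homologically, with homology sheaves $h_i$, and are objects of the derived $\infty$-category. Their pull-backs and tensor products are derived. The one exception is the sheaf $\Ob$, which is always pulled back as a sheaf. For a complex $K$ and a point $x$ we put
\[
H^i_x(K):=\Hom(x^*K,k[i]).
\]

Give $\Sch^G$ the topology generated by Nisnevich covers and torsors under vector bundles. A {\em space} is a sheaf of $\infty$-groupoids on this site, and a {\em cover} of a space is an effective epimorphism. Every stack with $G$-action defines a space. Using \v{C}ech nerves of Jouanolou covers, one sees that every space is a colimit of affine objects.

The functor $\SH^G$ is a sheaf for this topology. Indeed, it is a Nisnevich sheaf, and it satisfies descent along smooth morphisms with conservative pull-back \cite[\S2]{KhanLisse}. For a space $X$ we put $\SH(X):=\lim_{Y\to X}\SH^G(Y)$, with $Y\in\Sch^G$. By descent, this is the genuine category of \cite{KR} in case (B), and the category used in \cite{CD,Khan} in case (C).

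Heyer-Mann \cite[Proposition 3.3.3, Theorem 3.4.11, \S\S4.5--4.7]{HM} extend the six operations to spaces. We use the following properties.
\begin{enumerate}
\item[(F1)] There is a class of {\em $!$-able} maps, containing the maps of $\Sch^G$ and stable under composition and base change. If $v$ and $vu$ are $!$-able, so is $u$. The functors $u_!$ satisfy base change and the projection formula.
\item[(F2)] There is a subclass of {\em suave} maps, containing the smooth maps of $\Sch^G$. A map is $!$-able, or suave, if all its base changes to affine objects are.
\item[(F3)] Let $U_\alpha\to X$ be suave maps whose pull-back functors are jointly conservative after every base change. Then $X\to X'$ is $!$-able, or suave, if all $U_\alpha\to X'$ are.
\end{enumerate}
We call a map of spaces finite, or an open or closed immersion, if its base changes to affine objects are. For finite $u$ we have $u_!=u_*$. A closed immersion $i$ with open complement $j$ gives the localization triangle $j_!j^*\to\mathrm{Id}\to i_*i^*$. Both facts are compatible with base change.

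Call a (possibly higher) Artin stack $X$ {\em good} if $X\to S$ is $!$-able and every smooth morphism from $X$ to an affine object is suave. Maps between good stacks are $!$-able by (F1).

\begin{lemma}\label{lem:Good}
Let $U_\alpha\to X$ be smooth morphisms with $U_\alpha\in\Sch^G$, whose pull-back functors are jointly conservative after every base change. If $U_\alpha\times_XY$ is good for every affine object $Y$ over $X$, then $X$ is good.
\end{lemma}

\begin{proof}
The maps $U_\alpha\to X$ are suave by (F2), so (F3) applies.
\end{proof}

The algebraic spaces in case (B) are good, since they have quasi-affine diagonal and Nisnevich covers by quasi-affine $G$-schemes \cite[\S2]{KR}. The stacks in case (C) are then good, since they have smooth atlases with Nisnevich-local sections \cite[\S2.1]{CD}.

For a pseudo-coherent complex $K$ on a space $X$, define a space $\mfN(K)$ over $X$ by
\[
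\mfN(K)(Y):=\Map(K_Y,\sO_Y[1]).
\]
If $N$ is connective, then $\mfN(N[1])=\Spec\Sym h_0(N)$.

\begin{lemma}\label{lem:NGood}
The projection $\mfN(K)\to X$ is $!$-able.
\end{lemma}

\begin{proof}
We may take $X$ affine. Suppose that $K$ has homology in degrees $\ge-n$. We show by induction on $n\ge-1$ that $\mfN(K)$ is good. For $n=-1$ it is affine. Otherwise, choose a triangle $N\to W\to K$ with $N$ connective and $W$ a complex of vector bundles in degrees $[-n,0]$. Then $\mfN(N[1])\to\mfN(K)$ is a smooth cover, and its base change to an affine object $Y$ is $\mfN(W_Y[1])$. Apply Lemma~\ref{lem:Good}.
\end{proof}

\section{The fundamental class of the intrinsic normal cone}\label{sec:Fund}

Let $L:=\tau_{\le1}\LL_f$, so that $T^i_x=H^i_x(L)$ for $i\le 1$. Let $D_{Z/B}\to B\times\A^1$ be the deformation to the intrinsic normal cone, with parameter $t$. It is the schematic closure of $B\times\G_m$ in the truncation of the derived deformation space of Hekking-Khan-Rydh \cite[Theorem A]{HKR}; see also \cite{AP}. It is a $1$-Artin stack in cases (A) and (B), and a $2$-Artin stack in case (C). Its fiber over $t=0$ is the intrinsic normal cone
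\[
p:\mfC\to Z,
\]
a closed $\G_m$-invariant substack of $\mfN(L)$ containing the zero section.

We recall its standard properties. For a closed immersion it is the usual deformation space. Given $U\to M$ over $Z\to B$, with $U\to Z$ and $M\to B$ smooth, the map $D_{U/M}\to D_{Z/B}$ is smooth, and the cone of $U\to M$ is the inverse image of $\mfC$ in $\mfN(\LL_{U/M})$. Moreover, for every $Z'\to B'$ over $Z\to B$,
\begin{equation}\label{eqn:DefProd}
D_{Z'/B'}\times_{D_{Z/B}}D_{U/M}=D_{Z'\times_ZU/B'\times_BM}.
\end{equation}
If $Z'=Z\times_BB'$, then $D_{Z'/B'}\to D_{Z/B}\times_BB'$ is a closed immersion.

\begin{lemma}
The stack $D_{Z/B}$ is good.
\end{lemma}

\begin{proof}
Choose closed immersions $U\to M$ in $\Sch^G$ over $Z\to B$ such that the maps $U\to Z$, and the maps $M\to B$, are smooth and form covers. In case (A) we take a single one, with $U=Z$.

The smooth maps $D_{U/M}\to D_{Z/B}$ restrict to a cover of $B\times\G_m$. They also restrict to a cover of $\mfC$. Indeed, the fiber of $\LL_f|_U\to\LL_{U/M}$ is perfect of amplitude $\le0$, so $\mfN(\LL_{U/M})\to\mfN(L_U)$ is surjective on affine objects. By localization, the pull-back functors are jointly conservative after every base change.

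The base changes of these maps to affine objects are algebraic stacks in case (C) and algebraic spaces in case (B). In case (A) they lie in $\Sch^G$, because \eqref{eqn:DefProd} shows that $D_{Z/B}$ has affine diagonal. So Lemma~\ref{lem:Good} applies.
\end{proof}

Push the localization triangle for $\mfC\subset D_{Z/B}$ forward to $B$. With purity for $\G_m$, this gives a boundary map
\[
\partial:f_!p_!1_\mfC\to\Sigma^{-1,-1}(B\times\G_m)_+.
\]
The unit $t$ defines a class $[t]\in\mS^{1,1}(B\times\G_m)$.

\begin{definition}
The {\em fundamental class} of $\mfC$ is $[\mfC]:=[t]\circ\partial:f_!p_!1_\mfC\to1_B$.
\end{definition}

In case (A), let $i:Z\to M$ be a closed immersion with $M$ smooth over $B$. Let $p_i:C_i\to Z$ be its normal cone and $T_M$ the relative tangent bundle. Levine's class \cite[\S4]{Levine}
\[
[C_i]:f_!p_{i!}\Sigma^{T_M}1\to1_B
\]
is the boundary of $[t]\in\mS^{1,1}(M\times\G_m)$ on $D_{Z/M}$. The map $C_i\to\mfC=[C_i/T_M]$ is a $T_M$-torsor, so its trace map is an isomorphism
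\[
\tau:p_{i!}\Sigma^{T_M}1\to p_!1_\mfC.
\]
This depends on the sign with which $T_M$ is identified with the tangent bundle of the torsor. We fix the sign in the next proof.

\begin{lemma}\label{lem:FundComp}
We have $[\mfC]\circ f_!\tau=[C_i]$.
\end{lemma}

\begin{proof}
Let $a:D_{Z/M}\to D_{Z/B}$ be the natural smooth map. By \eqref{eqn:DefProd}, its base change along itself is $D_{Z/M\times_BM}\to D_{Z/M}$. If the $z_\alpha$ are local coordinates on $M$, then the $(z'_\alpha-z_\alpha)/t$ are relative coordinates for this projection. Hence multiplication by $-t$ over $M\times\G_m$ extends to an isomorphism $T_M\to T_a$ on $D_{Z/M}$. We use its restriction to $t=0$ to define $\tau$.

The trace $a_!\Sigma^{T_M}1\to1$ induces a map of localization triangles. Thus $[\mfC]\circ f_!\tau$ is the boundary of $[t]\cdot\lambda$, where $\lambda\in\mS^{0,0}(M\times\G_m)$ is the automorphism of $\Sigma^{T_M}1$ induced by $-t$. Now $\lambda=1$ on $M\times\{-1\}$, so the stable splitting of $\G_{m+}$ shows that $\lambda-1$ is a multiple of $[t]-[-1]$. The relation $[t][t]=[t][-1]$ holds over any base \cite[Corollary A.4]{Ayoub}, and it gives $[t]\cdot\lambda=[t]$.
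\end{proof}

\section{Acyclic maps}\label{sec:Acyclic}

Let $R$ be a vector bundle on $Y\in\Sch^G$. Let $\Lambda\subset R$ be a closed subset whose fiber at each point $x$ is a linear subspace $\Lambda_x\subset R_x$, of locally constant codimension $m$. We do not assume that $\Lambda$ is a subbundle. Let
\[
\Cell(R,\Lambda)\subset\Gr_m(R)
\]
be the locus of subspaces complementary to the $\Lambda_x$. It is open, since $\PP(\Lambda)$ is proper over $Y$. We call $\Cell(R,\Lambda)\to Y$ a {\em cell bundle}. Cell bundles are smooth and stable under base change. A torsor under a vector bundle $\Lambda$ is the cell bundle of the corresponding extension $0\to\Lambda\to R\to\sO\to0$.

\begin{lemma}\label{lem:Cell}
Let $u$ be a cell bundle over $Y$. There is a finite morphism $\Gamma\to Y$, bijective on points, over which $u$ becomes a torsor under a vector bundle. The functor $u^*$ is fully faithful on $\SH$.
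\end{lemma}

\begin{proof}
Let $\Gamma\subset\Gr_{\rk R-m}(R)$ be the locus of subspaces contained in $\Lambda$. Its complement is the image of an open subset of the tautological bundle, so $\Gamma$ is closed; we give it the reduced structure. A point $x$ of $Y$ has exactly one lift to $\Gamma$, namely $\Lambda_x$. The proper map $\Gamma\to Y$ is therefore finite. Over $\Gamma$, the map $u$ is the torsor of complements to the tautological subbundle.

By noetherian induction, $\Gamma\to Y$ has sections over the strata of a stratification. The counit $u_\#u^*\to\mathrm{Id}$ commutes with base change, and it is invertible on the strata by homotopy invariance. It is invertible by localization.
\end{proof}

Call a sheaf $F$ of $\infty$-groupoids on $\Sch^G/X$ {\em invariant} if it sends cell bundles to equivalences. We extend $F$ to all spaces over $X$ by taking limits.

\begin{definition}
A map of spaces $X'\to X$ is {\em acyclic} if $F(X_1)\to F(X_1\times_XX')$ is an equivalence for every $X_1\to X$ and every invariant sheaf $F$ on $\Sch^G/X_1$.
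\end{definition}

It is enough to test affine $X_1$, so acyclicity can be checked after base change to affine objects. Cell bundles are acyclic. Acyclic maps are stable under base change and composition, and if $v$ and $uv$ are acyclic then so is $u$.

\begin{lemma}\label{lem:Linear}
Let $\sM\to\sM'$ be a linear map of sheaves of connective $\sO$-modules on $\Sch^G/X$. Let $s$ be a section of $\sM'$ that lifts to $\sM$ over every affine object. Then the space of lifts of $s$ is acyclic over $X$.
\end{lemma}

\begin{proof}
Over an affine object, translation by a lift identifies this space with the fiber over zero. Scalar multiplication is an $\A^1$-homotopy contracting that fiber onto the zero section.
\end{proof}

\begin{lemma}\label{lem:Descent}
1. If $u:X'\to X$ is acyclic, then $u^*:\SH(X)\to\SH(X')$ is fully faithful.\\[2pt]
2. Suppose in addition that $X=Z$, with a stratification $(Z_\lambda)$, and let $\sA\in\SH(X')$. Assume that for each affine object $Y$ over a stratum, the restriction of $\sA$ to $X'\times_ZY$ is pulled back from $Y$. Then $\sA$ is pulled back from $Z$.
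\end{lemma}

\begin{proof}
For $\sA_1,\sA_2\in\SH(X)$, the sheaf $Y\mapsto\Map(\sA_1|_Y,\sA_2|_Y)$ is invariant by Lemma~\ref{lem:Cell}. This proves (1).

The functor $\SH(Z_\lambda)\to\SH(X'\times_ZZ_\lambda)$ is a limit of fully faithful functors $\SH(Y)\to\SH(X'\times_ZY)$ with $Y$ affine. So its essential image contains the restriction of $\sA$. By localization, $\sA$ is a finite extension of the extensions by zero of these restrictions. Each of them is pulled back from $Z$, by base change. The essential image of a fully faithful exact functor is closed under extensions, which proves (2).
\end{proof}

Let $E$ be a perfect complex of amplitude $\le1$ on a space $X$, with projection $\pi:\mfN(E)\to X$. Its {\em Thom object} is
\[
\Th(E):=\pi_!1\in\SH(X).
\]
It commutes with base change. For a vector bundle $V$ we have $\mfN(V^\vee[1])=V$, so $\Th(V^\vee[1])=\Sigma^{-V}1$.

\begin{lemma}\label{lem:Thom}
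A triangle $E'\to E\to E''$ of such complexes gives an isomorphism $\Th(E)\cong\Th(E')\wedge\Th(E'')$. The object $\Th(E)$ is invertible.
\end{lemma}

\begin{proof}
The map $u:\mfN(E)\to\mfN(E')$ is a torsor under $\mfN(E'')$, trivial over affine objects, and so acyclic by Lemma~\ref{lem:Linear}. Its base change along itself is trivial, so $u^*u_!1$ is the pull-back of $\Th(E'')$. Since $u^*$ is fully faithful, $u_!1$ is also the pull-back of $\Th(E'')$. The projection formula gives the isomorphism.

Invertibility can be checked on affine objects. There $E$ is a complex of vector bundles, and the first assertion reduces us to $E=V^\vee[1]$.
\end{proof}

In particular, for a complex of vector bundles, $\Th(E)$ is isomorphic to the object $\Sigma^{\V(E)}1$ of \cite{Levine}.

\section{Obstruction sheaves}\label{sec:Ob}

The isomorphism classes of $k$-points of $\mfN(L)$ over $x$ form the vector space $T^1_x$, and those of $\mfC$ form the subset $\mfc_x$. Let $\Ob$ be a coherent sheaf on $Z$, and write $\Ob_x:=x^*\Ob$. A local section $o$ of $h_1(L\otimes\Ob)$ has at each point a value
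\[
o_x\in h_1(x^*L)\otimes_k\Ob_x=\Hom(T^1_x,\Ob_x).
\]

\begin{definition}\label{def:Ob}
Let $\nu_x:\mfc_x\to\Ob_x$ be maps, given for all points $x$ and compatible with isomorphisms of points and field extensions. We say that $o$ {\em induces} $\nu$ if $o_x$ restricts to $\nu_x$ for every $x$. Condition (O1) means that, smooth-locally on $Z$, some section of $h_1(L\otimes\Ob)$ induces $\nu$. The pair $(\Ob,\nu)$ is an {\em obstruction sheaf} if (O1), (O2) and (O3) hold.

It is {\em complete} if the $\nu_x$ are given on all of $T^1_x$ and the conditions hold with $T^1_x$ in place of $\mfc_x$.
\end{definition}

The local sections are not part of the data, and they need not agree on overlaps. For a complete obstruction sheaf, everything in \S\S\ref{sec:Ob}--\ref{sec:Charts} also holds with $\mfN(L)$ in place of $\mfC$.

\begin{lemma}\label{lem:Null}
Let $c:C\to Y$ be a representable morphism of finite type between noetherian stacks. Let $\sH$ be a coherent sheaf on $Y$ and $c^*\sH\to\sF$ a map of coherent sheaves. The sections of $\sH$ over smooth $Y$-schemes $U$ that vanish in the fiber of $\sF$ at every point of $C\times_YU$ form a coherent subsheaf of $\sH$.
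\end{lemma}

\begin{proof}
Choose a stratification $(C_\lambda)$ on whose strata $\sF$ is locally free, with projections $c_\lambda$ to $Y$. The stacks $C_\lambda\times_YU$ are reduced. So the subsheaf in question is the kernel of $\sH\to\bigoplus_\lambda c_{\lambda*}(\sF|_{C_\lambda})$.
\end{proof}

\begin{ex}\label{ex:Semi}
A perfect obstruction theory $E\to L$ gives a complete obstruction sheaf $\Ob=\sExt^1(E,\sO)$. Indeed $h_1(E\otimes\Ob)=\mathcal{E}nd(\Ob)$, and the image of the identity in $h_1(L\otimes\Ob)$ induces the injections $T^1_x\to H^1_x(E)=\Ob_x$.

A semi-perfect obstruction theory \cite[Definition 3.1]{CL} also gives one. It consists of local perfect obstruction theories whose obstruction sheaves glue, and which assign the same obstruction to each lifting problem at a closed point. Every element of $T^1_x$ is the obstruction to such a problem \cite[\S4]{BF}, so the maps $T^1_x\to\Ob_x$ agree at closed points. By the stratification used in Lemma~\ref{lem:Null}, they agree at all points. Almost perfect obstruction theories are semi-perfect \cite[Proposition 3.3]{KS}.
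\end{ex}

Neither local perfectness nor a cocycle condition on sheaves is needed.

\begin{proposition}\label{prop:Spaces}
Suppose given, for each point $x$ of $Z$, a vector space $O_x$ and an injection $\nu_x:T^1_x\to O_x$, compatible with isomorphisms of points and field extensions. Suppose given a smooth surjection $U\to Z$, a morphism $K\to L_U$ from a pseudo-coherent complex, and natural isomorphisms $O_x\cong H^1_x(K)$ on $U$ under which this morphism induces $\nu$. Assume that:
\begin{enumerate}
\item[(i)] locally on $U\times_ZU$, the two identifications of $O_x$ are related by a morphism between the two pull-backs of $K$;
\item[(ii)] $d=\dim T^0_x-\dim T^{-1}_x-\dim O_x$ is locally constant.
\end{enumerate}
Then these data determine a complete obstruction sheaf $(\Ob,\nu)$ with $\Ob_x=O_x$.
\end{proposition}

\begin{proof}
Put $\chi_x(K):=\sum_{i\le1}(-1)^i\dim H^i_x(K)$. If $K$ is represented locally by a complex of vector bundles, then $\chi_x(K)$ is a constant plus the rank at $x$ of $K_2\to K_1$. So it is lower semicontinuous. Let $Q$ be the cone of $K\to L_U$. As $\nu_x$ is injective, the sequence
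\[
\cdots\to H^0_x(Q)\to T^0_x\to H^0_x(K)\to H^1_x(Q)\to0
\]
is exact, whence $d=\chi_x(K)+\chi_x(Q)$. By (ii) and semicontinuity, both summands are locally constant.

It follows that $F:=\coker(K_2\to K_1)|_{U_\red}$ is locally free. The sheaf
\[
\sF:=\sExt^1(K,\sO_{U_\red})=\coker(K_0^\vee|_{U_\red}\to F^\vee)
\]
therefore has fibers $O_x$, and $h_1(K\otimes\sF)=\mathcal{E}nd(\sF)$. The image of the identity in $h_1(L\otimes\sF)$ induces $\nu$.

Let $\bar\sF$ be the quotient of $\sF$ by the sections that vanish in all fibers. By Lemma~\ref{lem:Null}, it is coherent and its formation commutes with smooth base change. It has the same fibers as $\sF$, and a homomorphism into $\bar\sF$ is determined by its effect on fibers. The local maps in (i) thus induce maps between the two pull-backs of $\bar\sF$ that glue, are invertible, and satisfy the cocycle condition. Let $\Ob$ be the descended sheaf.
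\end{proof}

For example, every obstruction theory $E\to\LL_f$ in the sense of \cite{BF}, perfect or not, gives an obstruction sheaf as soon as its expected dimension is locally constant.

We now fix an obstruction sheaf and describe it locally. A {\em presentation} over $Y\to Z$ is a triangle
\[
N\to W\to L_Y
\]
with $N$ connective and $W=(W_0\to W_{-1})$ a complex of vector bundles. Presentations exist when $Y$ is affine, and they can be pulled back. Put $\bN:=\Spec\Sym h_0(N)$, and let $C\subset\bN$ be the inverse image of $\mfC$. Put $W^0:=W_0^\vee$. The map $N\to W\to W_0$ gives a linear map $\delta:W^0\to\bN$, and we set $A_x:=\delta(W^0_x)$.

We have $T^{-1}_x=H^{-1}_x(W)$ and an exact sequence
\[
0\to T^0_x\to H^0_x(W)\to\bN_x\to T^1_x\to0,
\]
in which the middle map has image $A_x$. By (O3), the integer
\begin{equation}\label{eqn:Rank}
r:=\dim A_x+\dim\Ob_x=\rk W-d
\end{equation}
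is locally constant. We regard $\nu_x$ as a map on $C_x$. Then (O2) says that
\begin{equation}\label{eqn:Kernel}
\{c\in C_x:\nu_x(c)=0\}=A_x.
\end{equation}
The presentation also gives
\begin{equation}\label{eqn:H}
h_1(L_Y\otimes\Ob_Y)=\ker\bigl(h_0(N)\otimes\Ob_Y\to W_0\otimes\Ob_Y\bigr),
\end{equation}
with ordinary tensor products on the right.

\begin{lemma}\label{lem:Global}
If $Y$ is affine, some global section of $h_1(L_Y\otimes\Ob_Y)$ induces $\nu$.
\end{lemma}

\begin{proof}
By \eqref{eqn:H}, a local section $o$ defines a section of the pull-back of $\Ob$ to $C$, with value $o_x(c)$ at $c\in C_x$. By (O1) and Lemma~\ref{lem:Null}, the local sections inducing $\nu$ form a torsor under a coherent sheaf. On an affine object such a torsor is trivial.
\end{proof}

\section{The space of charts}\label{sec:Charts}

\begin{definition}
A {\em chart} over $Y\to Z$, for $Y\in\Sch^G$, is a triple $(E,\phi,q)$. Here $E$ is a perfect complex on $Y$ of amplitude $[-1,1]$, $\phi:E\to L_Y$ is a morphism, and $q:\sExt^1(E,\sO)\to\Ob_Y$ is a map of sheaves. At every point $x$ of $Y$ we require that:
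\begin{enumerate}
\item[(i)] $T^i_x\to H^i_x(E)$ is bijective for $i\le0$;
\item[(ii)] $q_x:H^1_x(E)\to\Ob_x$ is bijective;
\item[(iii)] the composition $\mfc_x\to H^1_x(E)\to\Ob_x$ is $\nu_x$.
\end{enumerate}
Charts can be pulled back and satisfy descent, so they form a space $g:\sP\to Z$.
\end{definition}

\begin{theorem}\label{thm:Acyclic}
The map $g:\sP\to Z$ is acyclic.
\end{theorem}

To prepare the proof, fix $Y\to Z$ with a presentation. We use the same letters for the pull-backs of $N$, $W$, $C$ and $\Ob$ to spaces over $Y$.

\begin{definition}
A {\em prechart} over a space $X\to Y$ is a triple $(P,j,q)$. Here $P$ is a vector bundle, $q:P\to\Ob$ is a surjection, and $j$ is a morphism $P^\vee\to N$; we also write $j:\bN\to P$ for the induced linear map. We require that $qj\delta=0$ as a map of sheaves, and that at each point $x$
\[
q_xj_x=\nu_x\text{ on }C_x,\qquad j_x\text{ is injective on }A_x.
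\]
A {\em reduced chart} is a prechart of rank $r$. We let $\sR\to Y$ be the space of reduced charts.
\end{definition}

By \eqref{eqn:Rank}, a prechart $(V,j,q)$ is a reduced chart exactly when all the sequences $0\to A_x\to V_x\to\Ob_x\to0$ are exact. Reduced charts are a fiberwise version of the reduced normalized representatives of \cite[\S5]{Levine}.

\begin{lemma}\label{lem:Reduced}
Sending $(V,j,q)$ to the cone $E$ of $V^\vee\to N\to W$ defines a map $\sR\to\sP\times_ZY$. This map is acyclic, and it is surjective on affine objects.
\end{lemma}

\begin{proof}
Taking fibers and cones identifies factorizations $W\to E\to L$ of the given map with morphisms $F\to N$. Suppose that $E$ is part of a chart. Then $H^i_x(E)\to H^i_x(W)$ is bijective for $i=-1$ and injective for $i=0$, so $F$ is a vector bundle $V^\vee$.

For any vector bundle $F=V^\vee$ we have $\sExt^1(E,\sO)=\coker(j\delta)$, and
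\[
H^{-1}_x(E)=T^{-1}_x,\qquad H^0_x(E)=\ker(H^0_x(W)\to V_x),\qquad H^1_x(E)=V_x/jA_x.
\]
The conditions defining a chart thus become those defining a reduced chart. So $\sR$ is the space of charts together with a lift of $W\to L$ to $E$.

By (i), the cone of $\phi$ has homology in degrees $\ge1$. As $W$ has amplitude $\le0$, a lift exists over every affine object. Now apply Lemma~\ref{lem:Linear}.
\end{proof}

The next lemma cuts a prechart down to a reduced chart. This is where (O2) and (O3) are used together.

\begin{lemma}\label{lem:Cut}
Let $(P,j,q)$ be a prechart over $X$.\\[2pt]
1. The map $j:C\to P$ is finite.\\[2pt]
2. Let $e:R\to P$ be a map of vector bundles with $qe=0$ and $e(R_x)=\ker q_x$ for all $x$. Let $X'\to X$ be the space of subbundles $H\subset R$ that are complementary at each point to $\Lambda_x:=e_x^{-1}(jA_x)$. Then $X'\to X$ is a cell bundle over each object of $\Sch^G/X$, and $(P/eH,j,q)$ is a reduced chart over $X'$.
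\end{lemma}

\begin{proof}
We may take $X\in\Sch^G$. If $c\in C_x$ and $j(c)\in\ker q_x$, then $\nu_x(c)=0$, so $c\in A_x$ by \eqref{eqn:Kernel}. Hence
\begin{equation}\label{eqn:Meet}
j(C_x)\cap\ker q_x=jA_x,
\end{equation}
and $j(c)=0$ only if $c=0$. Thus $j:C\to P$ is a homogeneous map of cones for which the inverse image of the zero section is supported on the vertex. It is finite by the graded Nakayama lemma.

It follows that $\Lambda:=e^{-1}(j(C))$ is closed in $R$. By \eqref{eqn:Meet}, applied over algebraically closed fields, its fibers are the subspaces $\Lambda_x$. Their codimension is
\[
\dim\ker q_x-\dim A_x=\rk P-r,
\]
which is locally constant. So $X'=\Cell(R,\Lambda)$.

Over $X'$, the map $e$ is fiberwise injective on $H$, and $\ker q_x=jA_x\oplus eH_x$. Therefore $P/eH$ is a vector bundle of rank $r$, into which the $A_x$ inject. Finally $q$ factors through $P/eH$, since $qe=0$.
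\end{proof}

\begin{lemma}\label{lem:Exist}
If $Y$ is affine, there is a reduced chart over some cell bundle $Y'\to Y$.
\end{lemma}

\begin{proof}
Take $o$ as in Lemma~\ref{lem:Global}. Choose a surjection $q':P'\to\Ob_Y$ from a vector bundle. Lift $o$ to a section of $h_0(N)\otimes P'$, and then to a morphism $j':P^{\prime\vee}\to N$. Choose also $j'':P^{\prime\prime\vee}\to N$ surjective on $h_0$, so that $j'':\bN\to P''$ is a closed immersion. By \eqref{eqn:H},
\[
(P,j,q):=\bigl(P'\oplus P'',\ (j',j''),\ (q',0)\bigr)
\]
is a prechart. Apply Lemma~\ref{lem:Cut} to a surjection $R\to\ker q$ from a vector bundle.
\end{proof}

Next we join any two reduced charts by a path, up to an acyclic choice.

\begin{lemma}\label{lem:Path}
There are acyclic maps $\sR_3\to\sR_2\to\sR\times_Y\sR$, sections $\sigma_0,\sigma_1$ of the first map, and a map $h:\sR_3\to\sR$ over $Y$, such that $h\sigma_0$ and $h\sigma_1$ are isomorphic to the two projections $\sR_2\to\sR$.
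\end{lemma}

\begin{proof}
Let $(V_0,j_0,q_0)$ and $(V_1,j_1,q_1)$ be the two universal reduced charts. Let $\sR_2$ classify maps $a:V_0\to V_1$ and $b:V_1\to V_0$ with $q_1a=q_0$ and $q_0b=q_1$. These exist over affine objects, so $\sR_2\to\sR\times_Y\sR$ is acyclic by Lemma~\ref{lem:Linear}.

Over $\sR_2\times\A^1$, with coordinate $s$, put
\[
P:=V_0\oplus V_1,\qquad j:=\bigl((1-s)j_0,\ sj_1\bigr),\qquad q:=q_0+q_1.
\]
Then $qj\delta=0$, and $q_xj_x=(1-s)\nu_x+s\nu_x=\nu_x$ on $C_x$. Since $s$ and $1-s$ never vanish together, $j_x$ is injective on $A_x$. So this is a prechart.

Put $R:=V_0\oplus V_1\oplus W^0$ and
\[
e(v_0,v_1,w):=(v_0-bv_1+j_0\delta w,\ v_1-av_0).
\]
Then $qe=0$. If $(v_0,v_1)\in\ker q_x$, subtracting $e(0,v_1,0)$ leaves an element of $\ker(q_{0})_x\oplus0=e(W^0_x)$. So $e(R_x)=\ker q_x$. Lemma~\ref{lem:Cut} now gives an acyclic map $\sR_3\to\sR_2\times\A^1$ and a reduced chart $h:\sR_3\to\sR$.

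At $s=0$ we have $jA_x\subset V_{0,x}\oplus0$, so $H:=V_1\subset R$ is complementary to the $\Lambda_x$. This defines $\sigma_0$. The map $V_0\to P/eH$ is an isomorphism of reduced charts, so $h\sigma_0$ is the first projection. In the same way, $s=1$ and $H:=V_0$ define $\sigma_1$, and $h\sigma_1$ is the second projection.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Acyclic}]
By Lemma~\ref{lem:Reduced}, it suffices to show that $\sR\to Y$ is acyclic for $Y$ affine. Take $Y'$ as in Lemma~\ref{lem:Exist}. The maps $Y'\to Y$ and $\sR\times_YY'\to\sR$ are acyclic, so it is enough to treat $\sR\times_YY'\to Y'$.

Let $X$ be a space over $Y'$ and $F$ an invariant sheaf over $X$. The projection $u:\sR_X\to X$ has a section $v$. Pull Lemma~\ref{lem:Path} back to $X$. Both $F(\sigma_0)$ and $F(\sigma_1)$ are inverse to the same equivalence, so they are homotopic. As $\sR_2\to\sR\times_Y\sR$ is acyclic, the two projections induce homotopic maps
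\[
F(\sR_X)\to F(\sR_X\times_X\sR_X).
\]
Restricting along $(\mathrm{id},vu)$ shows that $F(vu)$ is homotopic to the identity. Since $uv=\mathrm{id}$, the map $F(u)$ is an equivalence.
\end{proof}

\section{The virtual fundamental class}\label{sec:VFC}

Let $(E,\phi,q)$ be a chart over a space $u:X\to Z$. The morphism $\phi$ induces
\[
\iota:\mfC\times_ZX\to\mfN(E).
\]
This map is finite. Indeed, by Lemma~\ref{lem:Reduced} we may assume that the chart comes from a reduced chart $(V,j,q)$. Then $V\to\mfN(E)$ is surjective on affine objects, and the base change of $\iota$ along it is the finite map $j:C\to V$ of Lemma~\ref{lem:Cut}.

Pushing the unit $1\to\iota_*1=\iota_!1$ forward to $X$ gives a morphism
\[
\theta_E:\Th(E)\to u^*p_!1_\mfC,
\]
which commutes with base change in $X$.

\begin{theorem}\label{thm:Descent}
There are an invertible object $\Theta\in\SH(Z)$ and a morphism $\theta:\Theta\to p_!1_\mfC$, with an isomorphism
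\[
g^*(\Theta,\theta)\cong(\Th(E),\theta_E)
\]
for the universal chart over $\sP$. These data are unique up to unique isomorphism.
\end{theorem}

\begin{proof}
The functor $g^*$ is fully faithful by Theorem~\ref{thm:Acyclic} and Lemma~\ref{lem:Descent}. So we need only show that $\Th(E)$ and its inverse are pulled back from $Z$.

Choose a stratification $(Z_\lambda)$ such that $\Ob|_{Z_\lambda}$, $h_0(L_{Z_\lambda})$ and $h_{-1}(L_{Z_\lambda})$ are locally free. Let $Y$ be an affine object over $Z_\lambda$, and let $W$ be the pull-back of $\tau_{\le0}L_{Z_\lambda}$. It is a complex of vector bundles in degrees $0,-1$. The fiber of $L_Y\to W$ has homology in degrees $\ge1$, so this map has a section. The section is a presentation in which $N\to W$ is null.

For this presentation $A_x=0$. So on $\sR$ the map $q:V\to\Ob$ is a fiberwise bijection of vector bundles, hence an isomorphism, and
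\[
E|_\sR\cong W\oplus\Ob_Y^\vee[1]
\]
is pulled back from $Y$. The same then holds for $\Th(E)|_\sR$ and its inverse. Pull-back from $\sP\times_ZY$ to $\sR$ is fully faithful by Lemma~\ref{lem:Reduced}, so both objects are already pulled back from $Y$ on $\sP\times_ZY$. Lemma~\ref{lem:Descent}(2) completes the proof.
\end{proof}

\begin{definition}\label{def:VFC}
The {\em virtual fundamental class} of $(\Ob,\nu)$ is the composition
\[
[Z,\nu]^\vir:\ f_!\Theta\xrightarrow{\ f_!\theta\ }f_!p_!1_\mfC\xrightarrow{\ [\mfC]\ }1_B.
\]
Composing with the unit of a motivic ring spectrum $\mathcal{E}$ gives a class in $\mathcal{E}^\BM(Z/B,\Theta)$.
\end{definition}

\begin{remark}\label{rem:Compute}
A chart over $u:X\to Z$ is a map $X\to\sP$, so it gives an isomorphism $u^*(\Theta,\theta)\cong(\Th(E),\theta_E)$. If $u^*$ is fully faithful, this one chart determines $\Theta$ and the virtual class. In particular, a map of obstruction sheaves that is bijective on fibers and compatible with $\nu$ changes neither of them, since it takes charts to charts.
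\end{remark}

We now prove part 1 of Theorem~\ref{thm:Main}. The corresponding result in \cite[\S7]{Levine} assumes Tor-independence.

\begin{proposition}\label{prop:BaseChange}
Let $\beta:B'\to B$ be a morphism within the same case (A), (B) or (C), and let $b:Z'=Z\times_BB'\to Z$ be the projection. Then $(\Ob,\nu)$ induces an obstruction sheaf $(b^*\Ob,\nu')$ for $Z'\to B'$. There is a canonical isomorphism $\Theta'\cong b^*\Theta$, under which $[Z',\nu']^\vir=\beta^*[Z,\nu]^\vir$.
\end{proposition}

\begin{proof}
The map $b^*L\to L'$ is bijective on $T^{-1}_x$ and $T^0_x$ and injective on $T^1_x$. It induces the closed immersion $\mfC'\to\mfC\times_BB'$. Restricting $\nu$ to $\mfC'$ gives $\nu'$, and (O1)--(O3) are preserved.

Composition with $b^*L\to L'$ takes charts to charts. So the acyclic space $\sP\times_ZZ'$ over $Z'$ carries a chart for $\nu'$. By Remark~\ref{rem:Compute}, we get $\Theta'\cong b^*\Theta$ and $\theta'=\rho\circ b^*\theta$, where $\rho:b^*p_!1_\mfC\to p'_!1_{\mfC'}$ is restriction to the closed substack $\mfC'$.

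The closed immersion $D_{Z'/B'}\to D_{Z/B}\times_BB'$ is an isomorphism over $\G_m$. Restriction along it is a map of localization triangles, which gives $[\mfC']\circ f'_!\rho=\beta^*[\mfC]$. The result follows.
\end{proof}

\section{Comparisons and examples}\label{sec:Comp}

\subsection{Earlier constructions}
In case (A), choose a closed immersion $i:Z\to M$ with ideal sheaf $\sI$ and $M$ smooth over $B$. This gives a presentation $\sI/\sI^2\to i^*\Omega_{M/B}\to L$ over $Z$, with $C=C_i$. For a smooth acyclic map $u:\tilde Z\to Z$, smooth pull-back in Borel-Moore homology is the bijection
\[
u^*:\Hom(\Theta,f^!1_B)\to\Hom(u^*\Theta,u^*f^!1_B).
\]

\begin{proposition}\label{prop:Formula}
In case (A), there is a reduced chart $(V,j,q)$ over a composition $u:\tilde Z\to Z$ of two cell bundles. For every reduced chart over a smooth acyclic map $u$ in $\Sch^G$, we have $u^*\Theta\cong\Sigma^{T_M-V}1$ and
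\begin{equation}\label{eqn:Formula}
u^*[Z,\nu]^\vir=0_V^!\,j_*\,u^*[C_i].
\end{equation}
\end{proposition}

\begin{proof}
For the first assertion, apply Lemma~\ref{lem:Exist} to a Jouanolou cover of $Z$.

We have $\mfN(E)=[V/T_M]$, and $j:C_i\times_Z\tilde Z\to V$ is the base change of $\iota$ along the torsor $V\to[V/T_M]$. Trace maps commute with base change. With the sign fixed in Lemma~\ref{lem:FundComp}, they identify $u^*\theta$ with the restriction map
\[
p_{V!}\Sigma^{T_M}1_V\to u^*p_{i!}\Sigma^{T_M}1_{C_i},
\]
where $p_V$ is the projection of $V$. Precomposition with this map is the proper push-forward $j_*$. Its source is $\Sigma^{T_M-V}1$ by homotopy invariance, and precomposition with that isomorphism is the Gysin map $0_V^!$. Lemma~\ref{lem:FundComp} now gives \eqref{eqn:Formula}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}(2)]
A perfect obstruction theory $E$ is a chart over $Z$ itself, so $(\Theta,\theta)=(\Th(E),\theta_E)$. In case (C), Definition~\ref{def:VFC} then reads: specialize to $\mfC$, push forward to $\mfN(E)$, and apply homotopy invariance. This is the definition of \cite{Khan}. If $E$ comes from a quasi-smooth derived structure, one may instead specialize to the derived normal bundle. The result is the same, because $D_{Z/B}$ is closed in the derived deformation space and agrees with it over $\G_m$.

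In Levine's setting, let $\tilde M\to M$ be a Jouanolou cover and put $\tilde Z=Z\times_M\tilde M$. By Lemma~\ref{lem:Reduced}, the chart $E|_{\tilde Z}$ comes from a reduced chart. Here $j$ is injective on each $\bN_x$, since $T^1_x\to H^1_x(E)$ is injective. So $V^\vee\to u^*(\sI/\sI^2)$ is surjective, and $V^\vee\to\Omega_{\tilde M/B}|_{\tilde Z}$ is a reduced normalized representative of the induced obstruction theory on $\tilde Z$. As $D_{\tilde Z/\tilde M}=D_{Z/M}\times_M\tilde M$, the class $u^*[C_i]$ is the fundamental class of the normal cone of $\tilde Z$ in $\tilde M$. Thus \eqref{eqn:Formula} is the formula that defines the class in \cite[\S\S5, 7]{Levine}.

Finally, take a semi-perfect obstruction theory on a complex quasi-projective scheme. The class of Chang-Li commutes with flat pull-back \cite{Lee}. Given a surjection $q:V\to\Ob$, it is $0_V^!$ applied to the inverse image in $V$ of the cone cycle in $\Ob$ \cite[\S3]{CL}. Since the obstruction sheaf is complete, we may construct the chart of Proposition~\ref{prop:Formula} with $\mfN(L)$ in place of $\mfC$. Then $j$ is a closed immersion, and $q_x^{-1}(\nu_x(c))=j(c+A_x)$ for $c\in C_x$. So that inverse image is the cycle of $j(C_i\times_Z\tilde Z)$. The image of $[C_i]$ in the Chow group is the cycle of $C_i$ \cite[\S8]{Levine}, and \eqref{eqn:Formula} gives the comparison.
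\end{proof}

\subsection{Oriented and $\mathrm{SL}$-oriented theories}
Let $G$ be trivial. Purity and homotopy invariance for vector bundle stacks \cite{Khan}, applied to the universal perfect complex, identify $\Th(E)$ with $\Sigma^{\V(E)}1$ naturally in $E$. For $E$ of rank $d$, we then have natural Thom isomorphisms \cite[\S16]{BH}
\begin{align*}
\MGL\wedge\Th(E)&\cong\Sigma^{2d,d}\MGL,\\
\MSL\wedge\Th(E)&\cong\Sigma^{2d-2,d-1}\Sigma^{\V(\det E)}\MSL.
\end{align*}

\begin{proof}[Proof of Theorem~\ref{thm:Main}(3)]
Since $g^*$ is fully faithful, the first isomorphism descends from $\sP$ to an isomorphism of modules $\MGL\wedge\Theta\cong\Sigma^{2d,d}\MGL$. This gives the class in $\MGL^\BM_{2d,d}(Z/B)$.

Now let $Z$ be a scheme over $k$. Seminormalization commutes with smooth base change, so the groupoids of line bundles on the schemes $Y^\sn$ form a sheaf. This sheaf is invariant. Indeed, $Y^\sn\to Y$ factors through the scheme $\Gamma$ of Lemma~\ref{lem:Cell}, so a cell bundle becomes a vector bundle torsor over $Y^\sn$; and units and line bundles are homotopy invariant on seminormal schemes \cite{Traverso}. By Theorem~\ref{thm:Acyclic}, there is a unique line bundle $\sK$ on $Z^\sn$ with compatible isomorphisms $\sK|_{Y^\sn}\cong\det E|_{Y^\sn}$ for all charts.

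Localization and proper base change give $\SH(Y)\simeq\SH(Y^\sn)$. So the second Thom isomorphism descends to
\[
\MSL\wedge\Theta\cong\Sigma^{2d-2,d-1}\Sigma^{\V(\sK)}\MSL
\]
on $Z^\sn$. The spectrum representing the Chow-Witt groups is an $\MSL$-algebra, and as in \cite[\S8]{Levine} we obtain a class in $\widetilde{\CH}_d(Z^\sn,\sK)$.
\end{proof}

In particular, if $Z$ is proper over $k$ and $d=0$, each square root of $\sK$ gives a virtual degree in $\GW(k)$.

\subsection{Examples}

\begin{ex}\label{ex:Ribbon}
Over $\mathbb{C}$, let $Z$ be the non-trivial square-zero extension of $\PP^2$ by its canonical sheaf. Then $\Pic Z=0$ \cite[Exercise III.5.9]{Hartshorne}. Locally $Z$ is the product of a smooth surface with $\Spec\mathbb{C}[\epsilon]/(\epsilon^2)$. So $L$ is perfect, and $\Ob_0:=\sExt^1(L,\sO)$ is a line bundle on $\PP^2$.

The sheaf $\Ob_0\oplus\sO_{\PP^2}(n)$, with $\nu$ the inclusion of the first summand, is a complete obstruction sheaf of expected dimension one. It has the chart $L|_{\PP^2}\oplus\sO(-n)[1]$ over $\PP^2$, for which $\iota$ is the zero section of $\sO(n)$. Since $\SH(Z)=\SH(\PP^2)$, Remark~\ref{rem:Compute} shows that the class in $\CH_1(Z)$ is
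\[
c_1(\sO(n))\cap2[\PP^2]=2n\,[\text{line}].
\]

On the other hand, every semi-perfect obstruction theory of virtual dimension one on $Z$ has class zero in $\CH_1(Z)$. Locally it has the form $L\oplus\sO[1]$, so its obstruction sheaf $\Ob$ is locally $\Ob_0\oplus\sO_Z$. Let $\mathfrak{n}$ be the nilradical of $\sO_Z$. The local inclusions of $\Ob_0$ agree on fibers, so they differ by maps $\Ob_0\to\mathfrak{n}\Ob$. These maps form a line bundle on $\PP^2$, whose $H^1$ vanishes. The inclusions can thus be corrected to a global one. Its cokernel is a line bundle on $Z$, hence trivial. So $\Ob|_{\PP^2}\cong\Ob_0\oplus\sO$ compatibly with $\nu$, and we are in the case $n=0$.
\end{ex}

\begin{ex}\label{ex:Sphere}
Let $X$ be the real affine quadric $x^2+y^2+z^2=1$. Put $Z=X\times\Spec\mathbb{R}[\epsilon]/(\epsilon^3)$, embedded in $M=X\times\A^1$, and $\Ob=\sO_X^3$. Every nowhere vanishing section $v:\sO_X\to\sO_X^3$ defines a complete obstruction sheaf $(\Ob,\nu_v)$ of expected dimension zero. It has the reduced chart $V=\sO_Z^3$, with $j:C_i=Z\times\A^1\to V$ given by $v$.

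The deformation space is a product with $X$. Hence $[C_i]=\alpha\cdot[X\times\A^1]$ for some $\alpha\in\GW(\mathbb{R})$. The rank of $\alpha$ is the multiplicity $3$, so its signature is odd. By \eqref{eqn:Formula},
\[
[Z,\nu_v]^\vir=\alpha\cdot e(\coker v)\cap[X],
\]
where $e$ is the Euler class. This is zero for constant $v$. For $v=(x,y,z)$ the cokernel is the tangent bundle of $X$. The real realization of the class is then $\pm2$ times the signature of $\alpha$, so the class is not zero.
\end{ex}

\begin{remark}\label{rem:Sharp}
Each condition in the definition of an obstruction sheaf is needed for Theorem~\ref{thm:Main}. Without (O3) there is no dimension for the class to have.

For (O2), let $Z$ be the origin in $B=\A^1$, and take $\Ob=0$. Then (O1) and (O3) hold with $d=0$. The fibers over $0$ and $1$ have virtual degrees $1$ and $0$, so no class is compatible with base change.

Finally, an algebraic family cannot be replaced by a constructible one. For $\PP^1\times\A^1\to\A^1$, take as obstruction spaces the fibers of $\sO$ over $0$ and those of $\sO(1)$ elsewhere. The expected dimension is constant, but the virtual degrees of the fibers over $0$ and $1$ again differ.
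\end{remark}

\end{document}
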